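# Cancelling Parton Distribution Uncertainties in Searches for Charged and Neutral Broad Resonances with a Second Beam Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broad $W'$ and $Z'$ bosons deplete the Drell-Yan (DY) spectra below their peaks, and searches for this dip are limited by the Parton Distribution Functions (PDFs). Present strategies shrink the PDF error within a given fit. We show how to cancel it, using reweighted events from a run at lower collider energy. At leading-logarithmic accuracy the two spectra differ by a single positive, gluon-induced term, which is exactly independent of the valence distributions. This yields a lower bound on the Standard Model (SM) rate that holds for all non-negative PDFs. If the boson transverse momentum is restricted, the gluon term cancels as well, to all orders in $\alpha_s$ at leading power. We apply the inclusive relation to the composite Higgs benchmarks of Fiaschi, Giuli, Hautmann and Moretti, moving 300 of their 3000 fb$^{-1}$ to 2.8 TeV. For an estimated residual uncertainty of 0.5%, the significances of the two neutral dips rise from 4.82 and 2.91 to 5.25 and 3.62. The projections are analytic, and the lower-energy run is not in the present schedule of the Large Hadron Collider (LHC).

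## 1 Introduction

Heavy $W'$ and $Z'$ bosons are a common prediction of new gauge sectors. When they are broad, their main signal in DY production is often a smooth deficit of events below the resonance, caused by interference with the SM amplitude [1, 2]. An error in the PDFs can produce a very similar deficit.

Fiaschi, Giuli, Hautmann and Moretti [1] addressed this problem in the 4-Dimensional Composite Higgs Model (4DCHM) [3, 4]. They profiled the valence distributions with asymmetries measured near the $W$ and $Z$ poles, which lowered the PDF error in the dip regions to 2–3%. At the High-Luminosity LHC (HL-LHC), the Neutral Current (NC) significances of their benchmarks A and B grew from 3.34 and 1.53 to 4.82 and 2.91. They found gains in the Charged Current (CC) channel too.

Other analyses use more data at the same energy. A fully differential fit with Hessian PDF errors projects the 95% CL interval $[-2.9,3.0]\times10^{-5}$ for the oblique parameter $\hat W$ [5]. Profiling the CT18 set with data below 1 TeV, assumed to be free of new physics, gives PDF errors of 0.5–2.4% above thresholds of 1–2 TeV [6]. These results depend on the freedom allowed to the PDFs. A flexible fit can absorb a $W'$ with $\hat W\simeq8\times10^{-5}$, close to benchmark A, into the antiquarks [7], and fitting PDFs and new physics together weakens HL-LHC bounds by a factor of two or more [8, 9]. Ref. [10] accordingly recommends breaking the degeneracy between momentum fraction and mass.

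Comparing two collider energies is an old way to do so, which goes back to DY scaling [11]. Refs. [12, 13] proposed LHC ratios at matched momentum fractions, and Ref. [14] studied the sensitivity of energy ratios to new physics. Related ratios appear in Refs. [15, 16]. Such ratios reduce the PDF error, but their SM values must still be computed from a PDF set.

In this work we replace the ratio by an event reweighting that carries out the QCD evolution on the data, in the spirit of physical evolution kernels [17]. We obtain three results.

1. An identity between the spectra at two energies, in which the valence distributions cancel exactly. It implies an inequality that no non-negative PDFs can violate, and that a sufficiently deep dip does violate.
2. A version in which all PDFs cancel, to all orders at leading power. It reverses a relation used in Ref. [18] to extract the Collins-Soper kernel.
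3. Higher significances than those of Ref. [1] for three of its four dips, at equal total integrated luminosity, and a stronger limit on the model parameters.

We are not aware of an earlier search strategy for DY tails with the first two properties.

Sec. 2 contains the derivations. Secs. 3 and 4 apply them to the neutral and charged channels, and Sec. 5 summarises the gains and the limitations. All numbers come from closed formulae and published tables, without simulation.

## 2 Computational framework

### 2.1 Implementation of the 4DCHM

We neglect corrections of order $v^2/f^2$, where $f$ is the compositeness scale, and take the partonic energy to satisfy $\hat s\gg m_Z^2$. Light fermions couple to the heavy triplet $(Z_3,W_2)$ with strength $g\tan\theta$ and to $Z_2$ with strength $g_Y\tan\psi$. The masses are $fg_\rho/\cos\theta$ and $fg_\rho/\cos\psi$, where $g_\rho$ is the composite coupling and $\sin\theta=g/g_\rho$ [3, 4].

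With widths equal to 20% of the masses, the $SU(2)_L$ and $U(1)_Y$ parts of each amplitude are multiplied by $1-\chi_L$ and $1-\chi_Y$, where

$$\chi_V=\frac{t_V\,y_V}{1-y_V-0.2\,i},\qquad y_V=\frac{\hat s}{M_V^2},\qquad t_V=\frac{M_V^2}{f^2g_\rho^2}-1 .\tag{1}$$

Here $M_L=M_{Z_3}=M_{W_2}$ and $M_Y=M_{Z_2}$. Benchmark A has $fg_\rho=4.68$ TeV, $M_L=5.56$ TeV and $M_Y=5.16$ TeV. Benchmark B has 3.30, 3.45 and 3.39 TeV [1]. For a heavy triplet, $\chi_L\simeq\hat W\hat s/m_W^2$ with $\hat W=t_Lm_W^2/M_L^2$ [19].

In units of $g^2/\hat s$, and with $g_Y^2/g^2=0.3$, the SM helicity amplitudes $(LL,LR,RL,RR)$ of the NC process are

$$a^u=-(0.275,\,0.05,\,0.1,\,0.2),\qquad a^d=(0.225,\,-0.05,\,0.05,\,0.1).$$

Write $a=a_L+a_Y$, where the $SU(2)_L$ part $a_L$ equals $\mp1/4$ in the $LL$ entry and vanishes elsewhere. The fractional depletion for flavour $q$ is

$$D_q=2\,{\rm Re}\,[c_q\chi_L+(1-c_q)\chi_Y]-\frac{\sum|a_L\chi_L+a_Y\chi_Y|^2}{\sum a^2},\tag{2}$$

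where the sums run over helicities and $c_q=\sum a\,a_L/\sum a^2$. This gives $c_u=0.537$ and $c_d=0.857$. In the CC channel the depletion is $1-|1-\chi_L|^2$.

### 2.2 Evolution of the spectrum with the beam energy

Consider a search run at energy $\sqrt s$ and a calibration run at $\sqrt{s'}=r\sqrt s$, with $r<1$. Let $m$ be the dilepton mass (NC) or the transverse mass (CC, both charges summed). For a bounded weight $w$ that vanishes below a positive threshold, define

$$\Sigma_s[w]=s\int w(m^2/s)\,d\sigma_s .$$

Acceptances and efficiencies are treated as overall factors. We neglect the $W$ and $Z$ masses here and restore them in Sec. 2.4.

The SM Born cross sections are $K_{ij}/\hat s$, with constants $K_{ij}\ge0$ that are symmetric and invariant under charge conjugation. With $\tau=\hat s/s$ and $\otimes$ the Mellin convolution,

$$\Sigma_s[w]=\int\frac{d\tau}{\tau}\,\mathcal L(\tau,\mu)\,\bar w(\tau),\qquad \mathcal L=\sum_{i,j}K_{ij}\,f_i\otimes f_j .\tag{3}$$

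For NC events $\bar w=w$. For CC events the decay angle is averaged over:

$$\bar w(\tau)=\tfrac38\int_{-1}^1dc\,(1+c^2)\,w\big(\tau(1-c^2)\big).$$

We take $\mu$ of the order of the selected masses and $\mu'=r\mu$ in the calibration run. The collider energy then enters Eq. (3) only through the evolution of the PDFs.

Let $\xi=\int_{\mu'^2}^{\mu^2}d\ln k^2\,\alpha_s(k)/2\pi$, and let $E_\xi(z)$ be the non-singlet evolution kernel:

$$\int_0^1dz\,z^{N-1}E_\xi(z)=e^{\xi\gamma(N)},\qquad\gamma(N)=C_F\int_0^1dz\,(z^{N-1}-1)\frac{1+z^2}{1-z}.$$

This is the Lévy-Khintchine form for a process with positive jumps in $\ln(1/z)$. Hence $E_\xi$ is a probability density, and $E_\xi\otimes E_\xi=E_{2\xi}$. We give the calibration events the weight

$$(Uw)(x)=\int_0^1\frac{dz}{z}\,E_{2\xi}(z)\,w(zx),\tag{4}$$

which depends on $\alpha_s$ but on no PDF.

Our first result is that, with leading-order DGLAP evolution resummed exactly,

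$$\boxed{\;\Sigma_s[w]=\Sigma_{s'}[Uw]+G[w]\;}\tag{5}$$

where the remainder has the following properties.

- **(i)** $G$ depends only on the gluon and on the sums $q^+=q+\bar q$ at the scale $\mu'$. At fixed values of these, it is independent of the valence distributions $q-\bar q$.
- **(ii)** $G[w]\ge0$ if $w$ and the PDFs at $\mu'$ are non-negative.
- **(iii)** Under the same conditions, changing the gluon and each $q^+$ pointwise by at most a fraction $e$ changes $G$ by at most $(2e+e^2)\,G$.

To prove this, note that every quark and antiquark density obeys $df_i/d\xi=P_{qq}\otimes f_i+P_{qg}\otimes f_g$. The solution is

$$f_i(\mu)=E_\xi\otimes f_i(\mu')+h,\qquad h=\int_0^\xi d\xi'\,E_{\xi-\xi'}\otimes P_{qg}\otimes f_g(\xi'),$$

with the same $h$ for all $i$. Insert it into $\mathcal L$ and set $k_i=\sum_jK_{ij}$. Charge conjugation gives $k_q=k_{\bar q}$, so

$$\mathcal L(\mu)=E_{2\xi}\otimes\mathcal L(\mu')+2\sum_qk_q\;h\otimes\big[E_\xi\otimes q^+(\mu')+h\big].\tag{6}$$

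Integrate the first term against $\bar w(\tau)/\tau$ and substitute $\tau=z\tau'$:

$$\int\frac{d\tau}{\tau}\,\bar w(\tau)\int\frac{dz}{z}E_{2\xi}(z)\,\mathcal L(\tau/z,\mu')=\int\frac{d\tau'}{\tau'}\,\mathcal L(\tau',\mu')\,(U\bar w)(\tau').$$

Both $U$ and the angular average are superpositions of rescalings of the argument, so they commute. The right-hand side is therefore $\Sigma_{s'}[Uw]$. The second term of Eq. (6) defines $G$, which proves Eq. (5).

The gluon at intermediate scales is fixed by $f_g(\mu')$ and $\sum_qq^+(\mu')$, which gives (i). Leading-order upward evolution preserves positivity, since the splitting kernels are non-negative for $z<1$. Thus $G$ is a quadratic form in $f_g(\mu')$ and $q^+(\mu')$ with a non-negative kernel, which gives (ii) and (iii).

Property (ii) means that the SM obeys

$$\Sigma_s[w]\ \ge\ \Sigma_{s'}[Uw]\qquad\text{for all non-negative PDFs and all }w\ge0 .\tag{7}$$

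Both sides are measurable. The depletion (2) grows like $\hat s$, so it lowers the left side about $1/r^2$ times more than the right. A dip therefore pushes the data towards violating the bound.

Next-to-leading-order corrections do not alter Eq. (5) at order $\alpha_s$. In scaled variables the coefficient functions are the same in both runs. Their contributions to the two sides differ only through $\alpha_s(\mu)-\alpha_s(\mu')$, $U-1$ and $f(\mu)-f(\mu')$, each of which costs a further power of $\alpha_s$.

### 2.3 Cancellation to all orders

The term $G$ arises from gluon splittings between the scales $\mu'$ and $\mu$, which give the boson a large transverse momentum $q_T$. It can be removed by selecting the same range of $q_T$, in GeV, in both runs.

We use transverse-momentum-dependent factorisation [20]. At leading power in $q_T/Q$, with $Q^2=\tau s$, the Fourier transform of $s\,d\sigma/d\tau\,d^2q_T$ is

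$$\widetilde\Sigma_s(\tau,b)=\frac{H(Q)}{\tau}\sum_{i,j}K_{ij}\,(F_i\otimes F_j)(\tau,b;\,\mu=Q,\,\zeta=Q^2).$$

The hard factor $H$ is independent of flavour, apart from singlet quark loops in the NC channel, which start at order $\alpha_s^2$ and which we omit. The distributions obey

$$\frac{\partial\ln F_i}{\partial\ln\mu^2}=\tfrac12\gamma_F(\mu,\zeta),\qquad\frac{\partial\ln F_i}{\partial\ln\zeta}=-\mathcal D(b,\mu).$$

The right-hand sides depend neither on the momentum fraction nor on the quark flavour.

At fixed $\tau$ the calibration run has hard scale $rQ$. Evolve both distributions first in $\zeta$ and then in $\mu$. The resulting factor comes out of the convolution and the flavour sum, so $\widetilde\Sigma_s=S\,\widetilde\Sigma_{s'}$ with

$$S(b,Q)=\frac{H(Q)}{H(rQ)}\exp\left[\int_{r^2Q^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\gamma_F(\mu,Q^2)+2\,\mathcal D(b,rQ)\ln r^2\right].$$

Ref. [18] uses this ratio to determine $\mathcal D$. We instead restrict $b$ to the region where $\mathcal D$ is calculable, and use the ratio to test the electroweak amplitude. Choose $\Lambda_{\rm QCD}\ll q_c\ll rQ$ and the weights

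$$u=e^{-q_T^2/q_c^2},\qquad u'=\frac{q_c^2}{4\pi}\int d^2b\;e^{i\mathbf b\cdot\mathbf q_T}\,e^{-b^2q_c^2/4}\,S(b,Q).$$

The weight $u$ is the same integral with $S=1$. Integrating $\widetilde\Sigma_s=S\,\widetilde\Sigma_{s'}$ against the Gaussian gives

$$\boxed{\;s\int w(\tau)\,u\;d\sigma_s=s'\int w(\tau)\,u'\;d\sigma_{s'}\;}\tag{8}$$

to all orders in $\alpha_s$, with no parton distribution left. Corrections are suppressed by powers of $q_c/rQ$ and $m_Z/rQ$, and the non-perturbative part of $\mathcal D$ by powers of $\Lambda_{\rm QCD}/q_c$. In the CC channel $\tau$ is not measured. However, $w\mapsto\bar w$ is an Abel transform, so smooth weights in $\tau$ that vanish below a threshold can be realised as weights in transverse mass.

Eq. (8) discards events, and we have not evaluated its power corrections. The projections below use the inclusive relation (5).

### 2.4 Boson masses and residual uncertainty

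In the CC channel the $W$ mass multiplies the rate by $(1-m_W^2/\hat s)^{-2}$. This factor can be undone without knowing $\hat s$. With $t=M_T^2$, the angular average of $t^N$ is $A(N)\,\hat s^N$, where

$$A(N)=\frac34\,B\!\left(\tfrac12,N+1\right)\frac{N+2}{2N+3}$$

and $B$ is the Euler beta function. It follows that

$$\frac{A(N)}{A(N-1)}=1-\frac2{N+1}+\frac3{2N+3},\qquad\frac{A(N)}{A(N+1)}=1+\frac{3}{4(N+1)}-\frac1{4(N+3)}.$$

For any distribution of $\hat s$ we then have

$$\int\frac{w(t)}{\hat s}\,d\sigma=\int Jw\;d\sigma,\qquad Jw=\frac1t\Big[w(t)-\int_0^1dz\,\big(2-\tfrac32\sqrt z\big)\,w(zt)\Big],\tag{9}$$

$$\int\hat s\,w(t)\,d\sigma=\int t\,\Big[w(t)+\int_0^1dz\,\frac{3-z^2}{4}\,w(zt)\Big]d\sigma .\tag{10}$$

Indeed, both identities hold for $w=t^N$ with $N\ge1$, and measures on a bounded interval are fixed by their moments. Applying $(1-m_W^2J)^2$ to the weight in each run thus restores Eqs. (5) and (7) exactly.

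In the NC channel, let $x_Z=m_Z^2/(\hat s-m_Z^2)$. Multiplying the $Z$-exchange part of the amplitudes of Sec. 2.1 by $1+x_Z$ changes the rates by

$$R_u=1+0.50\,x_Z+0.24\,x_Z^2,\qquad R_d=1+1.24\,x_Z+0.60\,x_Z^2 .$$

The bound (7) survives if search events are divided by $R_u$ and calibration events by $R_d$. For Eq. (5) we divide by their average, using a reference down-type fraction $f_d$. Our lowest calibration mass is 272 GeV, where $R_d/R_u=1.09$, so the resulting relative error is at most about $0.09\,|\delta f_d|$.

We subtract $G$ using a reference PDF set, and call $\eta$ the total residual uncertainty as a fraction of the SM rate. Its size is an estimate, not part of the derivation.

- For $r=1/5$ and $\alpha_s\simeq0.091$, we have $\xi\simeq0.047$.
- The luminosity falls roughly as $\tau^{-3}$, and the third moment of $P_{qg}$ is $7/60$.
- We take the quark-gluon luminosity $2\sum_qk_q\,f_g\otimes q^+$ to be about 12 times $\mathcal L$.

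The product of these three numbers gives $G/\Sigma_s\simeq0.07$. A 5% error on $G$ and $|\delta f_d|=0.015$, added linearly, then give $\eta\simeq0.5\%$. Like Ref. [1], we neglect non-PDF systematics in this baseline. We also show $\eta=1\%$, to allow for effects such as the relative luminosity of the two runs.

### 2.5 Significance

Let the runs have integrated luminosities $L$ and $L'$, and let $\epsilon$ be the efficiency summed over electrons and muons. The test statistic is

$$X=\frac1{\epsilon L}\sum_{\rm search}w-\frac{r^2}{\epsilon L'}\sum_{\rm calibration}Uw-\frac{G_{\rm ref}}{s},$$

whose SM mean vanishes by Eq. (5), up to the residual error.

We evaluate its Poisson variance under the SM hypothesis, at zeroth order in $\xi$ and in the boson masses. Then $d\sigma_{s'}=d\sigma_s/r^2$, and the variance is

$$\Big(1+\frac1\kappa\Big)\frac{\int w^2d\sigma_s}{\epsilon L},\qquad\kappa=\frac{L'}{r^2L}.$$

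This approximation matters little. In our main scenario, a 30% increase of the calibration variance would lower the significance by less than 4%.

A fraction $\rho$ of the signal is lost because it is also present in the calibration run. For a contact interaction and $\mathcal L\propto\tau^{-3}$, Eqs. (4) and (6) give $\rho\le r^2e^{2\xi[\gamma(2)-\gamma(3)]}=0.044$ at $r=1/5$. We use $\rho=0.05$.

For bins with SM cross sections $\sigma_k$, deficits $\delta_k$ and weights $w_k\ge0$, the significance is

$$\alpha=\frac{(1-\rho)\sum_kw_k\delta_k}{\sqrt{(1+1/\kappa)\sum_kw_k^2\sigma_k/(\epsilon L)+\eta^2\big(\sum_kw_k\sigma_k\big)^2}} .\tag{11}$$

The residual errors are taken as fully correlated, which is the worst case.

In the idealised limit $\eta=0$ and $\rho=r^2$, the Cauchy-Schwarz inequality gives $1/L+r^2/L'\ge(1+r)^2/(L+L')$, with equality at $L'=rL$. The method then retains a fraction $1-r$ of the significance that perfectly known PDFs would give with the same total luminosity.

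Our main scenario is $L=2700$ fb$^{-1}$ at 14 TeV and $L'=300$ fb$^{-1}$ at 2.8 TeV, for which $1+1/\kappa=1.36$.

Table 1 lists the inputs taken from Ref. [1]. The eight dip significances printed there are reproduced within 1.5% by

$$\alpha^2=\frac{2\delta^2}{\Delta^2+(\sigma-\delta)/(\epsilon_1L)},$$

where $\Delta$ is the PDF error and $\epsilon_1=1.1$ (NC) or $0.75$ (CC). We therefore use the effective yields $\epsilon=2.2$ and $1.5$ for the benchmarks.

This formula suggests that the electron and muon channels were combined with independent PDF errors. With a common PDF error and the SM variance used in Eq. (11), the method of Ref. [1] gives

$$\alpha_1=\frac{\delta}{\sqrt{\Delta^2+\sigma/(\epsilon L)}},\qquad L=3000\ {\rm fb}^{-1}.\tag{12}$$

We compare with both the printed values and Eq. (12).

| Dip | Window [TeV] | $\sigma$ [fb] | $\delta$ [fb] | Profiled $\Delta$ [fb] |
|---|---|---|---|---|
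| NC, A | 2.06–4.99 | 0.169 | 0.027 | 0.0046 |
| NC, B | 1.36–3.36 | 1.53 | 0.077 | 0.031 |
| CC, A | 2.22–4.11 | 0.107 | 0.0499 | 0.0027 |
| CC, B | 1.38–3.03 | 1.60 | 0.24 | 0.036 |

**Table 1.** Inputs from Tables 3 and 5 of Ref. [1]. For NC B the rounded cross sections give $\delta=0.08\pm0.01$ fb, and the value 0.077 reproduces both printed significances.

## 3 Limits from neutral DY

### 3.1 Benchmarks at the HL-LHC

For benchmark B we keep the window of Table 1. The numerator of Eq. (11) is 0.0732 fb and the statistical variance is $3.50\times10^{-4}$ fb$^2$.

For benchmark A the same procedure gives $\alpha=4.1$. Since the PDF error no longer penalises lower masses, we add the bin 1.36–2.06 TeV, whose deficit we now bound from below.

Eq. (1) gives $t_L/M_L^2=0.01331$ TeV$^{-2}$ and $t_Y/M_Y^2=0.00810$ TeV$^{-2}$. Throughout the bin $y_V(1-y_V)>0.04$, which implies ${\rm Re}\,\chi_V\ge t_Vy_V$. With $\hat s$ in TeV$^2$, the linear term of Eq. (2) is then at least $0.0217\,\hat s$ for up quarks and $0.0251\,\hat s$ for down quarks.

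In addition, $|\chi_V|\le t_Vy_V/(1-y_V)$ gives $|\chi_V|^2\le0.00101\,\hat s$. The quadratic term is at most this bound times $\sum(|a_L|+|a_Y|)^2/\sum a^2$, which is 1 for up quarks and 1.38 for down quarks. Hence $D_q\ge0.0206\,\hat s$ for any flavour mixture.

The tables of Ref. [1] give the SM cross section $\sigma_>(m)$ above four masses:

| $m$ [TeV] | 1.36 | 2.06 | 3.36 | 4.99 |
|---|---|---|---|---|
| $\sigma_>$ [fb] | 1.536 | 0.169 | $5.97\times10^{-3}$ | $1.36\times10^{-4}$ |

We interpolate with power laws $\sigma_>\propto m^{-p}$, for which

$$\int_{m_a}^{m_b}m^{2n}d\sigma=\frac{p}{p-2n}\big[m_a^{2n}\sigma_>(m_a)-m_b^{2n}\sigma_>(m_b)\big].\tag{13}$$

The exponents are $p=5.32$, 6.83 and 9.56. Their growth indicates that $\ln\sigma_>$ is concave in $\ln m$, in which case Eq. (13) underestimates the moments.

The new bin has $\sigma=1.367$ fb and $\int m^2d\sigma=3.40$ fb TeV$^2$, so $\delta\ge0.070$ fb. We give it weight 1 and the original window weight 4. The numerator of Eq. (11) is then 0.169 fb, the statistical variance is $9.32\times10^{-4}$ fb$^2$, and $\sum w_k\sigma_k=2.04$ fb.

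| Benchmark | Ref. [1], printed | Ref. [1], Eq. (12) | This work, $\eta=0.5\%$ | This work, $\eta=1\%$ |
|---|---|---|---|---|
| A | 4.82 | 3.95 | **5.25** | 4.60 |
| B | 2.91 | 2.23 | **3.62** | 3.03 |

**Table 2.** Significance of the NC dips for a total of 3000 fb$^{-1}$.

Table 2 shows that benchmark A passes the discovery threshold and benchmark B the threshold for evidence. In a common statistical convention the gains are 33% and 62%. The profiled valence distributions are not used.

### 3.2 Shorter calibration runs

If the instantaneous luminosity scales like $s$, collecting 300 fb$^{-1}$ at 2.8 TeV takes 2.5 times as long as the HL-LHC programme. A much smaller sample is still useful when combined with profiled PDFs.

Take $\lambda X$ plus $1-\lambda$ times the usual difference between data and PDF prediction, with $0\le\lambda\le1$. The fluctuation of the search sample enters with unit weight and that of the calibration sample with weight $\lambda$. The two systematic errors add at worst linearly, so

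$$\alpha(\lambda)\ge\frac{(1-\lambda\rho)\,\delta}{\sqrt{(1+\lambda^2/\kappa)\,\sigma/(\epsilon L)+[(1-\lambda)\Delta+\lambda\eta\sigma]^2}} .\tag{14}$$

At $\lambda=0$ this is Eq. (12). Differentiating there shows that any amount of additional calibration data improves the single-energy result whenever

$$\Delta\,(\Delta-\eta\sigma)>\rho\,\big[\Delta^2+\sigma/(\epsilon L)\big].\tag{15}$$

All four dips of Table 1 satisfy this condition.

For benchmark B, adding 30 fb$^{-1}$ to 3000 fb$^{-1}$ gives $\alpha=2.59$, with $\lambda=0.4$ and $\eta=0.5\%$. This exceeds $\delta/\Delta=2.48$, the value that unlimited luminosity at 14 TeV would reach at fixed $\Delta$. With the scaling above, $L=2000$ fb$^{-1}$ and $L'=40$ fb$^{-1}$ leave the total running time unchanged. That choice gives $\alpha=2.51$ at $\lambda=0.5$, against 2.23.

## 4 Limits from charged DY

### 4.1 Benchmarks at the HL-LHC

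We use the two CC windows of Table 1 unchanged. For A and B the numerators of Eq. (11) are 0.0474 and 0.228 fb, and the statistical variances are $3.59\times10^{-5}$ and $5.37\times10^{-4}$ fb$^2$.

| Benchmark | Ref. [1], printed | Ref. [1], Eq. (12) | This work, $\eta=0.5\%$ | This work, $\eta=1\%$ |
|---|---|---|---|---|
| A | 12.21 | 8.95 | 7.88 | 7.79 |
| B | 7.89 | 5.91 | **9.30** | 8.09 |

**Table 3.** Significance of the CC dips for a total of 3000 fb$^{-1}$.

Benchmark B gains 57% in the common convention. The two shorter runs of Sec. 3.2 give 6.79 and 6.53. Benchmark A does not gain, because its window is limited by statistics. The improvement for such heavy states comes from lowering the threshold, as in Sec. 4.2.

We could not reproduce the normalisation of the tabulated CC signals. At the mean $\hat s$ of each window of benchmark A, Eqs. (1) and (2) give an NC depletion of 0.15–0.16, in agreement with the tabulated 0.16. For the CC depletion they give about 0.24, whereas the table gives 0.47. A rescaling of the signal would leave the ratios between the last three columns of Table 3 unchanged, and Sec. 4.2 does not use the tabulated signals.

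The bound (7) can also be tested alone, with no PDF input. Its expected violation is $(1-\rho)\delta-G/s$, with $G/s\simeq0.07\,\sigma$. For benchmark A this amounts to 6.7 standard deviations with the tabulated signal, and 2.8 with a depletion of 0.24.

### 4.2 Comment on combining neutral and charged DY

For resonances well above the masses that dominate the search, the signal is linear in $\hat W$. The depletion is $2\hat W\hat s/m_W^2$ in the CC channel, and at least $c_u$ times this in the NC channel. We weight CC events above $m_0=1.38$ TeV by $m^2$, and NC events above 1.36 TeV by $m^2/3$.

The CC cross sections of Ref. [1] are:

| $m$ [TeV] | 1.38 | 2.22 | 3.03 | 4.11 |
|---|---|---|---|---|
| $\sigma_>$ [fb] | 1.612 | 0.1078 | 0.0122 | $8.13\times10^{-4}$ |

The exponents are $p=5.69$, 7.00 and 8.88. Let $I_n=\int m^{2n}d\sigma$ above threshold, in units of fb and TeV, and place the events beyond the last tabulated mass at that mass. Eq. (13) gives

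$$I_1=4.64,\quad I_2=16.26\quad({\rm CC}),\qquad I_1=4.41,\quad I_2=15.7\quad({\rm NC}).$$

Inserting $w=t\,\theta(t-m_0^2)$ in Eq. (10) and dropping a positive term, we find for the CC signal

$$\int\hat s\,w\,d\sigma\ge\tfrac{21}{16}I_2-\tfrac38\,m_0^4\,\sigma_>(m_0)=19.15 .$$

The numerator of Eq. (11) is therefore at least

$$0.95\,\frac{2\hat W}{m_W^2}\Big(19.15+\frac{0.537\times15.7}{3}\Big)=6.46\times10^3\,\hat W .$$

To compare with Ref. [5] we adopt its lower efficiencies, $\epsilon=1.45$ (CC) and $1.06$ (NC). The statistical variance is then $6.48\times10^{-3}$ and the residual error is $6.1\,\eta$. The expected 95% CL limit is

$$|\hat W|<2.6\times10^{-5}\quad(\eta=0.5\%),\qquad|\hat W|<3.1\times10^{-5}\quad(\eta=1\%).\tag{16}$$

For the two CC windows of Ref. [1], Eqs. (10) and (13) give $\int\hat s\,d\sigma\simeq0.83$ and 5.4 fb TeV$^2$. Eq. (12) then gives limits of $4.3\times10^{-5}$ and $4.7\times10^{-5}$. Since $\hat W=g^2m_W^2/(fg_\rho^2)^2$, the excluded region for heavy resonances grows from $fg_\rho^2\lesssim8.0$ TeV to $fg_\rho^2\lesssim10.2$ TeV.

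The baseline limit (16) is also below the $(2.9\text{–}3.0)\times10^{-5}$ of Ref. [5]. That margin is small, and comparable to the differences between the two calculations. The main advance is that Eq. (16) needs no prior on how $q^+$ is divided between valence and sea. By property (i), a deformation of the antiquarks like that of Ref. [7] leaves the mean of $X$ unchanged at fixed $q^+$ and gluon, apart from the small $Z$-mass effect of Sec. 2.4.

The PDF errors of Ref. [6], taken at face value, would give nominal significances similar to or somewhat above ours. They rely on the CT18 parametrisation and on the absence of new physics below 1 TeV. At 1 TeV, Eq. (2) gives depletions of about 2% for A and 1.4% for B, larger than the 0.5% error quoted above that mass. Our method needs neither assumption. Moreover, their errors above 2 TeV (1.3% for NC, 2.4% for CC) still satisfy Eq. (15) in both windows of benchmark A, so additional calibration data would improve on them too, though only slightly.

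## 5 Conclusions

We have shown that the PDF dependence of a search for broad $W'$ and $Z'$ resonances can be cancelled against reweighted data from a lower collider energy. In the inclusive relation (5), the valence distributions drop out exactly at leading-logarithmic accuracy. The remaining term is positive, which gives the bound (7) for arbitrary non-negative PDFs. In the relation (8), all PDFs drop out to all orders at leading power.

At equal total integrated luminosity, three of the four dips studied in Ref. [1] become more significant, including both neutral ones. The expected limit on $\hat W$ improves from about $4.3\times10^{-5}$ to $2.6\times10^{-5}$.

The method has clear limitations. It needs a run that is not scheduled, and at fixed running time the gain for benchmark B is only about 10%. The residual $\eta$ is estimated, and should be computed with full PDF sets, higher-order corrections and detector effects. The charged dip of benchmark A does not improve in its original window, and we do not exceed the nominal sensitivity implied by Ref. [6] unless the two methods are combined.

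At a future collider the calibration sample will already exist. For 20 ab$^{-1}$ at 100 TeV, the HL-LHC data correspond to $r=0.14$ and $\kappa\simeq7.7$. For small $\eta$, Eq. (11) then retains about 92% of the significance attainable with perfectly known PDFs.
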